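\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newcommand{\s}{{\sf S}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\da}{{\downarrow}}
\newcommand{\ua}{{\uparrow}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\cl}[1]{\langle #1\rangle}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title[Removal results in every characteristic]{Removal results for decomposition numbers of spin representations of symmetric groups in every characteristic}
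\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that decomposition numbers of symmetric groups and their double covers factorise along cores, in every prime characteristic. For spin representations in characteristic 2 this extends Morotti's removal of the first $m$ rows to the removal of an arbitrary set of rows. It also gives row and column removal results for spin representations in odd characteristic.
\end{abstract}

\maketitle

\section{Introduction}

The removal theorems of James \cite{j3} and Donkin \cite{d} reduce a decomposition number $[S^\la:D^\mu]$ of the symmetric group $\s_n$ to smaller groups when $\la$ and $\mu$ have equally many nodes in their first $m$ rows or columns. Morotti \cite{m} found analogues for spin representations in characteristic $p=2$.

We follow the notation of \cite{m}. The partitions $\la^{r\leq m}$ and $\la^{r>m}$ consist of the first $m$ rows of $\la$ and of the remaining rows, and $\la^{c>m}$ is obtained by removing the first $m$ columns. The number of parts of $\la$ is $h(\la)$. For $\la$ strict, $a(\la)\in\{0,1\}$ is the parity of the number of even parts. The irreducible spin representations labelled by $\la$ are $S(\la,\eps)$, with $\eps=0$ if $a(\la)=0$ and $\eps=\pm$ otherwise.

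\begin{thm}[{\cite[Theorem 1.3]{m}}]\label{TM}
Let $p=2$, let $\la,\mu$ be strict partitions of $n$, and put $\al=\la^{r\leq m}$, $\be=\la^{r>m}$. If $|\mu^{r\leq 2m}|=|\al|$ then
\begin{equation}\label{EM}
[S(\la,\eps):D^\mu]=2^{a(\al)a(\be)}[S(\al,\eps'):D^{\mu^{r\leq 2m}}]\cdot[S(\be,\eps''):D^{\mu^{r>2m}}].
\end{equation}
\end{thm}

The hypothesis says that Benson's bound \cite{ben}, that $\mu$ dominates the double of $\la$, is attained at row $2m$. The sharp bound, due to Bessenrodt and Olsson \cite{bo}, involves the regularisation of the double. The two bounds differ when parts of $\la$ are close together, and Theorem \ref{TM} may then only say that $0=0$. Our first result shows that the rows removed need not be the first ones.

\begin{thm}\label{t1}
Let $p=2$, let $\la,\mu$ be strict partitions of $n$, and let $R=\{r_1<\dots<r_m\}$ be a set of rows of $\la$. Put $\al_j=\la_{r_j}+4(r_j-j)$. Obtain $\be$ from $\la$ by deleting the rows in $R$ and shortening each other row by $4$ for every row of $R$ below it. Assume that $\al$ and $\be$ are strict partitions with $h(\be)=h(\la)-m$. If $|\mu^{r\leq 2m}|=|\al|$ then \eqref{EM} holds.
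\end{thm}

Theorem \ref{TM} is the case $R=\{1,\dots,m\}$. An example not covered by \cite{m}, with $R=\{2\}$, is
\[[S((11,10,1),\pm):D^{(8,6,5,3)}]=[S((14),\pm):D^{(8,6)}]\cdot[S((7,1),0):D^{(5,3)}].\]

Theorem \ref{t1} comes from a factorisation that holds for all primes. We treat three cases together:
\begin{itemize}
\item[(L)] linear representations, with $p$ any prime;
\item[(O)] spin representations, with $p$ odd;
\item[(E)] spin representations, with $p=2$.
\end{itemize}
A \emph{shape} is a partition in case (L) and a strict partition otherwise. In case (L) let $S(\la)=S^\la$ and set $a(\la)=0$. Otherwise let $S(\la)$ be $S(\la,0)$ or $S(\la,+)\oplus S(\la,-)$. Let $D$ be an irreducible module in characteristic $p$, which in case (O) means a spin supermodule. Put $a(D)=1$ for supermodules of type $\mathtt Q$ and $a(D)=0$ otherwise, and define
\[d(\la,D)=2^{(a(D)-a(\la))/2}[S(\la):D].\]
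This is taken to be $0$ if $D=0$ or if the sizes do not match.

The residue of a node $(r,c)$ is $c-r$ modulo $p$ in case (L), the smaller of the residues of $c-1$ and $-c$ modulo $p$ in case (O), and $\lfloor c/2\rfloor$ modulo $2$ in case (E). Fix a sequence $i_1,i_2,\ldots$ in which each residue occurs infinitely often. Let $\ka_0=\varnothing$, and let $\ka_j$ be the largest shape obtained from $\ka_{j-1}$ by adding nodes of residue $i_j$, say $k_j$ of them. As the sequence varies, the $\ka_j$ run through all \emph{cores}, that is, all $p$-cores, $p$-bar cores or $4$-bar cores in the respective cases.

The \emph{string} of $D$ is the lexicographically largest sequence $(b_1,b_2,\ldots)$ such that $i_1^{b_1}i_2^{b_2}\cdots$ occurs in the formal character of $D$. It determines $D$. For $J\geq0$ let $D_\wedge$ and $D_\vee$ be the irreducible modules with strings
\[(b_1,\dots,b_J,0,0,\ldots)\qquad\text{and}\qquad(k_1,\dots,k_J,b_{J+1},b_{J+2},\ldots).\]
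We will see that $D_\wedge$ always exists. If there is no module with the second string, put $D_\vee=0$.

\begin{thm}\label{t2}
Let $\la$ be a shape and $D$ an irreducible module of the same size, with string $(b_1,b_2,\ldots)$. If $|\la\cap\ka_J|<b_1+\dots+b_J$ then $d(\la,D)=0$. If $|\la\cap\ka_J|=b_1+\dots+b_J$ then
\[d(\la,D)=d(\la\cap\ka_J,D_\wedge)\cdot d(\la\cup\ka_J,D_\vee).\]
\end{thm}

This becomes explicit for cores that are unions of ladders, which for $p=2$ are all the cores. In cases (L) and (E) a \emph{label} is a $p$-restricted partition $\mu$, and $D_\mu=D^{\mu'}\otimes\mathrm{sgn}$. In case (O) it is a restricted $p$-strict partition $\mu$, and $D_\mu$ is the supermodule $D(\mu)$ of \cite{bk2}. Write $d(\la,\mu)=d(\la,D_\mu)$. Put $s=p$ in case (O) and $s=p-1$ otherwise.

The ladder number of $(r,c)$ is
\[c+(p-1)(r-1)\ \text{ in case (L)},\qquad c-\lfloor (c-1)/p\rfloor+(p-1)(r-1)\ \text{ in case (O)}.\]
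In case (E) it is $r+c-1$ for nodes of labels and $2r-1+\lfloor c/2\rfloor$ for nodes of shapes. Take $i_j$ to be the common residue of the nodes in ladder $j$. Then $\ka_J$ is the shape formed by the first $J$ ladders. Let $\de_J$ be the label formed by the first $J$ ladders. Both are empty for $J\leq0$. They coincide except in case (E), where $\ka_J=(2J-1,2J-5,\ldots)$ and $\de_J=(J,J-1,\dots,1)$.

Skew diagrams are posets (see Section \ref{s2}). Write $X\sim_tY$ if there is an isomorphism of posets $X\to Y$ lowering all ladder numbers by $t(p-1)$. In the spin cases let $g$ be the number of first-column nodes of $Y$ minus that of $X$. In case (L) let $g=0$.

\begin{thm}\label{t3}
Let $\la$ be a shape and $\mu$ a label of the same size, and let $J\geq1$. In \textup{(ii)} and \textup{(iii)} let $\nu$ be a shape, $0\leq t\leq h(\de_J)$ and $K=J-t(p-1)$.
\begin{enumerate}
\item[(i)] If $|\la\cap\ka_J|<|\mu\cap\de_J|$ then $d(\la,\mu)=0$. If $|\la\cap\ka_J|=|\mu\cap\de_J|$ then
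\[d(\la,\mu)=d(\la\cap\ka_J,\mu\cap\de_J)\cdot d(\la\cup\ka_J,\mu\cup\de_J).\]
\item[(ii)] If $\la\supseteq\ka_J$, $\mu\supseteq\de_J$, $\nu\supseteq\ka_K$ and $\la\setminus\ka_J\sim_t\nu\setminus\ka_K$, then
\[d(\la,\mu)=2^{g/2}d(\nu,\mu^{r>t}).\]
\item[(iii)] If $\la\subseteq\ka_J$, $\mu\subseteq\de_J$, $\nu\subseteq\ka_K$ and $\ka_J\setminus\la\sim_t\ka_K\setminus\nu$, then
\[d(\la,\mu)=2^{g/2}d(\nu,\mu^{c>ts}).\]
\end{enumerate}
\end{thm}

Parts (ii) and (iii) are row and column removal for $\mu$. They allow a row in which $\la$ agrees with $\ka_J$ to be deleted, wherever it lies (Lemma \ref{Ldel}). As a result, if $\la$ neither contains nor is contained in $\ka_J$, both factors in (i) are decomposition numbers of smaller groups. Corollary \ref{Codd} is the resulting analogue of Theorem \ref{TM} in odd characteristic. Morotti's column removal theorem is recovered in Remark \ref{Rcol}.

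The product formula in (i) applies whenever the sharp bound given by the regularisation theorems \cite{j2,bo,bk4} is attained at some row (Remark \ref{Rreg}). It is trivial if $\la$ and $\ka_J$ are comparable, and then (ii) and (iii) do not always give a reduction. Some such exception is unavoidable, since \eqref{EM} has no analogue for an odd number of rows of $\mu$. Indeed, $S((10),\pm)$ reduces to $D^{(6,4)}$, so it does not involve $D^{(6,3,1)}$, but every irreducible spin representation of $\s_4$ involves $D^{(3,1)}$.

Other extensions of Donkin's theorem are given in \cite{cmt,bs}. They do not concern spin representations, and we have not found Theorem \ref{t2} in the literature even in case (L). Our method differs from that of \cite{m}. The main step, Proposition \ref{Pkey}, extends from one residue to a sequence of residues a basic lemma of the Grojnowski--Vazirani theory presented in \cite{kb,bk1}. Strings are Kashiwara's string parametrisations of crystals, and the subcategory we factor out is the analogue of the one killed by the localisations of \cite{kkop}. The use of ladder words goes back to \cite{j2,llt,lt,bk4}, and the truncation to a Levi subgroup in Lemma \ref{Lschur} is Donkin's argument \cite{d}.

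Section \ref{s2} fixes notation and Section \ref{s3} studies formal characters. Sections \ref{s4} and \ref{s5} deal with ladders and with induction to a core. Theorems \ref{t2}, \ref{t3} and \ref{t1} are proved in Sections \ref{s6}, \ref{s7} and \ref{s8}.

\section{Basic notation}\label{s2}

Order the nodes by the relations $(r,c)<(r,c+1)$, together with $(r,c)<(r+1,c)$ in case (L) and $(r,c+1)<(r+1,c)$ in the spin cases. The shapes are the finite order ideals, so they are closed under unions and intersections. A skew diagram is a difference of two shapes, with the induced order. The content of a set of nodes is its multiset of residues.

For an irreducible (super)module $M$ put $\cl M=2^{-1/2}[M]$ if $M$ is of type $\mathtt Q$, and $\cl M=[M]$ otherwise. In case (E) put $\cl{S(\la)}=2^{-a(\la)/2}[S(\la)]$, as in \cite{fm}. Then $d(\la,D)$ is the coefficient of $\cl D$ in $\cl{S(\la)}$. The irreducible outer tensor product $\circledast$ satisfies $\cl{M\circledast N}=\cl M\cl N$. So these coefficients do not change on tensoring with the irreducible Clifford supermodule, and in case (O) we work with the Sergeev superalgebra from now on (see \cite[\S13.2]{kb}).

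Let $G$ be the sum over $n$ of the real Grothendieck groups in characteristic $p$. Write $\phi_\mu=\cl{D_\mu}$, and let $[x:\phi_\mu]$ be the coefficient of $\phi_\mu$ in $x\in G$. Blocks are indexed by contents, and $S(\la)$ and $D_\mu$ lie in the blocks given by the contents of $\la$ and $\mu$ (see \cite{kb}, and \cite{bo} for case (E)). Let $e_i$ and $f_i$ be the components of restriction and induction which remove and add the residue $i$.

Give a node the weight $w=1$ in case (L). In case (O) let $w=\sqrt2$ in the first column and $w=2$ elsewhere. In case (E) let $w=1$ in the first column and $w=\sqrt2$ elsewhere. The ordinary branching rules (see \cite{s,kb}) then read
\begin{equation}\label{Ebr}
e_i\cl{S(\la)}=\sum_Aw(A)\cl{S(\la\setminus A)},\qquad f_i\cl{S(\la)}=\sum_Aw(A)\cl{S(\la\cup A)},
\end{equation}
summing over the nodes $A$ of residue $i$ for which the result is a shape. The $\cl{S(\la)}$ of case (L) or (O) span $G$. On $G$ the commutator $[e_i,f_j]$ is zero for $i\neq j$, and is a scalar on each block for $i=j$. This is the usual Kac--Moody action \cite{kb,bk1}, and can be read off from \eqref{Ebr}.

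If $\ka$ is a core, then no other shape has the same content, and $\cl{S(\ka)}=\cl D$ for the unique irreducible module $D$ with this content. In cases (L) and (O) this is because the defect is zero. For case (E) see \cite{ben,bo}.

\section{Formal characters}\label{s3}

Let $\cH_n$ be the affine Sergeev superalgebra in case (O) and the degenerate affine Hecke algebra otherwise. All $\cH_n$-modules are finite dimensional and integral, and we ignore parity shifts. The modules of Section \ref{s2} are $\cH_n$-modules by inflation.

The formal character $\ch M$ assigns to each word in the residues the dimension of the corresponding generalised weight space. The words of $M$ are those on which $\ch M$ is non-zero. For $M$ irreducible put $\chi_M=\ch\cl M$. For a skew diagram $X$ put
\[\ch X=\prod_{A\in X}w(A)\cdot\sum(\text{residue word}),\]
summing over the linear extensions of $X$. By \eqref{Ebr},
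\begin{equation}\label{Ech}
\ch\la=\sum_Dd(\la,D)\chi_D.
\end{equation}

Let $L(i^b)$ be the irreducible module whose only word is $i^b$, and write $M\circ N=\Ind(M\circledast N)$. The next lemma collects results from \cite[Chapters 3--5 and 14--17]{kb}, with the two ends of a word interchanged.

\begin{lemma}\label{LK}
\begin{enumerate}
\item[(i)] Characters of induced modules are given by the shuffle product, and their restrictions have Mackey filtrations. There is a duality which commutes with restriction, preserves characters and fixes each irreducible module.
\item[(ii)] If $X$ is irreducible and has no word beginning with $i$, then $L(i^b)\circ X$ has an irreducible head $M$, and its radical has no word beginning with $i^b$. Further
\[\chi_M(i^b\bv)=\chi_{L(i^b)}(i^b)\chi_X(\bv)\quad\text{for all words }\bv.\]
\item[(iii)] Given $i$, every irreducible $M$ arises in this way from a unique pair $(b,X)$. Here $b$ is maximal such that a word of $M$ begins with $i^b$.
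\end{enumerate}
\end{lemma}

Define the string of an irreducible $\cH_n$-module $M$ as in the introduction. Applying Lemma \ref{LK}(iii) with $i=i_1,i_2,\ldots$ in turn produces the string $(b_1,b_2,\ldots)$, and shows that it determines $M$. The irreducible module $M_{>J}$ reached after $J$ steps has string $(b_{J+1},b_{J+2},\ldots)$ with respect to $i_{J+1},i_{J+2},\ldots$.

Call a word \emph{admissible} if it has the form $i_1^{c_1}\cdots i_J^{c_J}$ with all $c_j\geq0$. Subwords of admissible words are admissible. Since strings are lexicographically maximal, the characters $\chi_M$ are linearly independent by triangularity. For the same reason, those whose strings vanish after place $J$ remain independent when restricted to admissible words.

Let $\cQ_m$ be the quotient of the category of $\cH_m$-modules by the Serre subcategory of modules with no admissible word. The duality descends to $\cQ_m$.

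\begin{prop}\label{Pkey}
Let $M$ be an irreducible $\cH_n$-module with string $(b_1,b_2,\ldots)$, and let $m=b_1+\dots+b_J$.
\begin{enumerate}
\item[(i)] No word of $M$ has an admissible prefix of length greater than $m$.
\item[(ii)] In $\cQ_m$, the restriction $M\da_{\cH_m}$ is a non-zero direct sum of copies of an irreducible module $M_{\leq J}$ with string $(b_1,\dots,b_J,0,\ldots)$.
\item[(iii)] If $\bu$ is admissible of length $m$, then $\chi_M(\bu\bv)=\chi_{M_{\leq J}}(\bu)\chi_{M_{>J}}(\bv)$ for all $\bv$.
\end{enumerate}
\end{prop}

\begin{proof}
The restriction in (ii) is non-zero in $\cQ_m$, because a word of $M$ begins with $\bu_0=i_1^{b_1}\cdots i_J^{b_J}$. We prove (i) and (ii) by induction on $J$, for all sequences of residues at once. The case $J=0$ is trivial.

Put $i=i_1$, $b=b_1$, $m'=m-b$ and $M'=M_{>1}$. No word of $M'$ begins with $i$, so a prefix of such a word is admissible for $i_1,\dots,i_J$ if and only if it is admissible for $i_2,\dots,i_J$. By induction, these admissible prefixes have length at most $m'$, and in $\cQ_{m'}$ the module $M'\da_{\cH_{m'}}$ is a direct sum of copies of an irreducible module $X$. The string of $X$ with respect to $i_2,i_3,\ldots$ is $(b_2,\dots,b_J,0,\ldots)$, and no word of $X$ begins with $i$.

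Now $M$ is a quotient of $Z=\Ind(L(i^b)\boxtimes M')$, whose words are shuffles of $i^b$ with words of $M'$. An admissible prefix of such a shuffle takes at most $m'$ letters from the word of $M'$. This proves (i). It also shows that an admissible prefix of length $m$ uses all the letters of $i^b$. So the only layer of the Mackey filtration of $Z\da_{\cH_m}$ that survives in $\cQ_m$ is
\[\Ind\bigl(L(i^b)\boxtimes M'\da_{\cH_{m'}}\bigr).\]
The functor $\Ind(L(i^b)\boxtimes-)$ is exact and preserves the property of having no admissible word. Hence, in $\cQ_m$, the module $M\da_{\cH_m}$ is a quotient of a direct sum of copies of $T=L(i^b)\circ X$.

By Lemma \ref{LK}, $T$ has an irreducible head $H$, which has string $(b_1,\dots,b_J,0,\ldots)$ and does not occur in the radical of $T$. In particular $H$ is non-zero in $\cQ_m$. A proper subobject of $T$ in $\cQ_m$ comes from a proper submodule, so $T$ still has head $H$ in $\cQ_m$.

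It follows that, in $\cQ_m$, the head of $M\da_{\cH_m}$ is a sum of copies of $H$, and its radical has no composition factor $H$. As $M\da_{\cH_m}$ is self-dual, its socle is also a sum of copies of $H$. So the radical meets the socle trivially and is therefore zero. This proves (ii), with $M_{\leq J}=H$.

For (iii), restrict $M$ to $\cH_m\otimes\cH_{n-m}$. By (ii) there is a function $y$ with $\chi_M(\bu\bv)=\chi_H(\bu)y(\bv)$ for all admissible $\bu$ of length $m$. Applying Lemma \ref{LK}(ii) $J$ times to each of $M$ and $H$ gives $\chi_M(\bu_0\bv)=C\chi_{M_{>J}}(\bv)$ and $\chi_H(\bu_0)=C$, with the same constant $C>0$. So $y=\chi_{M_{>J}}$.
\end{proof}

If $M=D$ is inflated from the finite algebra, then so is $D_{\leq J}$, as it is a composition factor of a restriction of $D$. Thus $D_\wedge=D_{\leq J}$ exists.

\section{Ladders}\label{s4}

In this section and the next, $i_j$ is the residue of ladder $j$. Note that $i_j\neq i_{j+1}$. Writing $J=q(p-1)+u$ with $1\leq u\leq p-1$, we have
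\[\de_J=(u+qs,\dots,u+s,u).\]
Each row of $\de_J$ ends in ladder $J$, and the next node in that row lies in ladder $J+1$.

Moving a node of a label down by one row, or right by $s$ columns, raises its ladder number by $p-1$. In particular $\de_{J-t(p-1)}=\de_J^{r>t}=\de_J^{c>ts}$. Let $\theta$ be the permutation of the residues with $\theta(i_j)=i_{j+p-1}$. It is the identity in case (O). Otherwise it is induced by an automorphism of $\cH_n$ adding a scalar to the polynomial generators.

The labels are the partitions, $p$-strict in case (O), that meet each ladder in its leftmost nodes. So a label is determined by the numbers $\ell_j(\mu)$ of its nodes in each ladder $j$, and $\mu\cap\de_J$, $\mu\cup\de_J$, $\mu^{r>t}$ and $\mu^{c>ts}$ are again labels.

Consecutive parts of a label differ by at most $s$. So there is $k$ with $\mu_r\leq(\de_J)_r$ for $r\leq k$ and $\mu_r\geq(\de_J)_r$ for $r>k$. Consequently
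\begin{equation}\label{Emin}
|\mu\cap\de_J|=\min_{k\geq0}\bigl(|\mu^{r\leq k}|+|\de_J^{r>k}|\bigr),\qquad|\mu\setminus\de_J|=\max_{k\geq0}\bigl(|\mu^{r>k}|-|\de_J^{r>k}|\bigr).
\end{equation}

\begin{lemma}\label{Ladd}
A partition, $p$-strict in case \textup{(O)}, which properly contains $\de_J$ has a node outside $\de_J$ of residue different from $i_J$. The same holds for shapes properly containing $\ka_J$ in case \textup{(E)}.
\end{lemma}

\begin{proof}
If an existing row is lengthened, a node of ladder $J+1$ is added. Otherwise a new row is started. Its first node has residue $i_J$ only in the spin cases, and only when the last existing row has length $1$. The part $1$ would then be repeated, which is not allowed.
\end{proof}

This justifies the description of $\ka_J$ as a union of ladders.

\begin{lemma}\label{Lschur}
Let $\mu,\nu$ be labels and $k\geq0$.
\begin{enumerate}
\item[(i)] If $[\phi_\mu\da:\phi_\nu]\neq0$ then $|\nu\cap\de_J|\leq|\mu\cap\de_J|$.
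\item[(ii)] If $[\phi_\mu\ua:\phi_\nu]\neq0$ then $|\nu^{r>k}|\geq|\mu^{r>k}|$ and $|\nu\setminus\de_J|\geq|\mu\setminus\de_J|$.
\item[(iii)] If $\mu^{r>k}=\nu^{r>k}$, then $[\phi_\mu\ua:\phi_\nu]$ depends only on $\mu^{r\leq k}$ and $\nu^{r\leq k}$. It is unchanged if $(s^k)$ is added to both of these.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $N$ large and work with $Q(N)$ in case (O) and with $GL_N$ otherwise. Let $V$ be the natural module and $L_\mu$ the irreducible module of highest weight $\mu$. Let $\psi_\mu(x_1,\dots,x_N)$ be the character of $\cl{L_\mu}$. Its leading coefficient is $1$ for $GL_N$. For $Q(N)$ it is $2^{h/2}$, where $h$ counts the parts of $\mu$ not divisible by $p$. The Schur functor sends $L_\mu$ to $D_\mu$ if $\mu$ is a label and to zero otherwise, and it turns $-\otimes V$ into induction. For these facts see \cite{g,bk2,bk3}.

In (i), $L_\mu$ has a weight consisting of $\nu$ followed by a single entry $1$. So $|\nu^{r\leq k}|\leq|\mu^{r\leq k}|$ for all $k$. In (ii), $\nu$ is a weight of $L_\mu\otimes V$, so $|\nu^{r\leq k}|\leq|\mu^{r\leq k}|+1$. Both parts now follow from \eqref{Emin}.

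For (iii), consider the weight spaces of $L_\mu$ whose first $k$ coordinates have the largest possible sum $|\mu^{r\leq k}|$. Together they form an irreducible module for the Levi subgroup of type $(k,N-k)$. Indeed, by the triangular decomposition, a Levi submodule generates a submodule of $L_\mu$ with no further vectors of these weights. Comparing leading coefficients, the part of $\psi_\mu$ of top degree in $x_1,\dots,x_k$ is
\[\psi_{\mu^{r\leq k}}(x_1,\dots,x_k)\,\psi_{\mu^{r>k}}(x_{k+1},\dots,x_N).\]
Now take the parts of top degree in the expansion of $\ch V\cdot\psi_\mu$. This shows that $[\phi_\mu\ua:\phi_\nu]$ is the coefficient of $\psi_{\nu^{r\leq k}}$ in $\ch V\cdot\psi_{\mu^{r\leq k}}$, computed in $k$ variables. Finally, there is a one-dimensional module of weight $(s^k)$. For $Q(k)$ it is the Frobenius pullback of the determinant. Tensoring with it proves the last claim.
\end{proof}

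The next lemma is a form of the regularisation theorems.

\begin{lemma}\label{Lstr}
The string of $D_\mu$ is $\ell(\mu)=(\ell_1(\mu),\ell_2(\mu),\ldots)$.
\end{lemma}

\begin{proof}
We use the modular branching rule \cite{k2}, \cite[Theorem A(ii)]{ks}: if $A$ is a normal node of $\mu$ and $\mu\setminus A$ is a label, then $D_{\mu\setminus A}$ occurs in $D_\mu\da$. A removable node is normal if there is no addable node of the same residue in a lower row.

Let $J$ be the last ladder meeting $\mu$, and let $A$ be the rightmost node of $\mu$ in it. Then $\mu\setminus A$ is a label. Below $A$ the rows of $\mu$ agree with those of $\de_J$, so by Lemma \ref{Ladd} they have no addable node of residue $i_J$. Thus $A$ is normal. By induction $i_1^{\ell_1(\mu)}i_2^{\ell_2(\mu)}\cdots$ is a word of $D_\mu$.

It remains to show that if $i_1^{b_1}\cdots i_J^{b_J}$ is a word of $D_\mu$, then $(b_1,\dots,b_J,0,\ldots)\leq\ell(\mu)$ lexicographically. We use induction on $J$, the case $J=0$ being trivial. Some composition factor $D_\nu$ of an iterated restriction of $D_\mu$ has the word $i_1^{b_1}\cdots i_{J-1}^{b_{J-1}}$. By induction and Lemma \ref{Lschur}(i),
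\[(b_1,\dots,b_{J-1})\leq(\ell_1(\nu),\dots,\ell_{J-1}(\nu))\leq(\ell_1(\mu),\dots,\ell_{J-1}(\mu)).\]
If either inequality is strict we are done. Otherwise, comparing contents, all nodes of $\mu\setminus\de_{J-1}$ have residue $i_J$. Lemma \ref{Ladd}, applied to $\mu\cup\de_J$, gives $\mu\subseteq\de_J$. So $\ell(\mu)=(b_1,\dots,b_J,0,\ldots)$.
\end{proof}

\begin{rem}\label{Rreg}
Let $\la^\reg$ be the label with as many nodes as $\la$ in each ladder. By \cite{j2,bo,bk4}, it is the most dominant label of a composition factor of $S(\la)$. Suppose that $\mu\unlhd\la^\reg$, that $\mu_k>0$ and that $|\mu^{r\leq k}|=|(\la^\reg)^{r\leq k}|$. Let $J$ be the ladder of $(k,\mu_k)$. Then the minimum in \eqref{Emin} for $\mu$ is attained at $k$, and \eqref{Emin} gives
\[|\mu\cap\de_J|=|\la^\reg\cap\de_J|=|\la\cap\ka_J|.\]
So the product formula of Theorem \ref{t3}(i) applies.
\end{rem}

\section{Induction to a core}\label{s5}

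For $x\in G$ define a function on words by
\[F_J(x)(j_1\cdots j_l)=[f_{j_l}\cdots f_{j_1}x:\phi_{\de_J}].\]
By Section \ref{s2}, $\cl{S(\ka_J)}=\phi_{\de_J}$ and no other $\cl{S(\la)}$ involves $\phi_{\de_J}$. So \eqref{Ebr} gives
\begin{equation}\label{EF}
F_J(\cl{S(\la)})=\ch(\ka_J\setminus\la)\qquad\text{for }\la\subseteq\ka_J.
\end{equation}

\begin{lemma}\label{Lind}
If $\mu\not\subseteq\de_J$ then $F_J(\phi_\mu)=0$. The $F_J(\phi_\mu)$ with $\mu\subseteq\de_J$ are linearly independent.
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{Lschur}(ii). The second does not involve shapes, so we may assume that we are in case (L) or (O).

Let $W_J$ be the span of the functionals $x\mapsto F_J(x)(\bv)$, and put $i=i_J$. By \eqref{Ebr} and Lemma \ref{Ladd}, $[e_ix:\phi_{\de_J}]=0$ for all $x$. Moving $e_i$ to the left with the commutation relations, we see that $W_J$ is closed under precomposition with $e_i$.

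By \eqref{Ebr} again, the functional $x\mapsto[f_i^{k_J}x:\phi_{\de_J}]$ is a non-zero multiple of $x\mapsto[x:\phi_{\de_{J-1}}]$. So $W_{J-1}\subseteq W_J$. By induction $W_J$ contains all the functionals
\[x\mapsto[e_{i_1}^{c_1}\cdots e_{i_J}^{c_J}x:\phi_\varnothing]=(\ch x)(i_1^{c_1}\cdots i_J^{c_J}).\]
By Lemma \ref{Lstr}, the characters of the $\phi_\mu$ with $\mu\subseteq\de_J$ are linearly independent on admissible words. The lemma follows.
\end{proof}

Let $K=J-t(p-1)\geq1$ and $k=h(\de_K)$. For a label $\si\subseteq\de_K$ put
\[\si^+=(\si_1+ts,\dots,\si_k+ts,(\de_J)_{k+1},(\de_J)_{k+2},\ldots).\]
The map $\si\mapsto\si^+$ is a bijection onto the set of labels $\mu\subseteq\de_J$ that agree with $\de_J$ in the first $ts$ columns. Its inverse is $\mu\mapsto\mu^{c>ts}$.

\begin{lemma}\label{Lshift}
We have $F_J(\phi_{\si^+})=\theta^tF_K(\phi_\si)$, where $\theta^t$ is applied to each letter.
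\end{lemma}

\begin{proof}
Each value of $F_J(\phi_{\si^+})$ is a sum of products of multiplicities $[\phi_\mu\ua:\phi_\nu]$, taken along chains of labels from $\si^+$ to $\de_J$ with prescribed changes of content.

Consider a chain with non-zero product. By Lemma \ref{Lschur}(ii), its labels lie in $\de_J$, and the sizes of $\mu^{r>k}$ and $\mu^{r>k-1}$ do not decrease along it. So the rows below row $k$ stay equal to those of $\de_J$, and row $k$ has length at least $ts$ throughout. Hence every label in the chain has the form $\tau^+$.

Likewise, the labels in a contributing chain from $\si$ to $\de_K$ lie in $\de_K$. By Lemma \ref{Lschur}(iii), corresponding chains have the same multiplicities. Their changes of content correspond under $\theta^t$.
\end{proof}

\section{Proof of Theorem \ref{t2}}\label{s6}

Here $i_1,i_2,\ldots$ is again arbitrary. Put $\ka=\ka_J$ and $m=|\la\cap\ka|$.

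If a shape is obtained from a shape contained in $\ka_{j-1}$ by adding nodes of residue $i_j$, then its union with $\ka_{j-1}$ lies in $\ka_j$. So any shape with an admissible word is contained in $\ka$. The same observation shows that the irreducible module $S(\ka)$ has string $(k_1,\dots,k_J,0,\ldots)$.

In particular, no word of $\la$ has an admissible prefix longer than $m$. All terms in \eqref{Ech} are non-negative, so $d(\la,D)=0$ if $b_1+\dots+b_J>m$.

Let $\bu$ be admissible of length $m$. A linear extension of $\la$ whose word begins with $\bu$ lists the nodes of $\la\cap\ka$ first. So
\[(\ch\la)(\bu\bv)=\ch(\la\cap\ka)(\bu)\cdot\ch(\la\setminus\ka)(\bv).\]
On the other hand, \eqref{Ech} and Proposition \ref{Pkey} give
\[(\ch\la)(\bu\bv)=\sum_Dd(\la,D)\chi_{D_\wedge}(\bu)\chi_{D_{>J}}(\bv),\]
summing over those $D$ for which $D_\wedge$ has size $m$.

By Proposition \ref{Pkey}(i), the irreducible modules $X$ with an admissible word are those whose strings vanish after place $J$. Their characters are linearly independent on admissible words. Expanding $\ch(\la\cap\ka)$ by \eqref{Ech}, we obtain for each such $X$ of size $m$
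\begin{equation}\label{E1}
\sum_{D:\,D_\wedge=X}d(\la,D)\chi_{D_{>J}}=d(\la\cap\ka,X)\ch(\la\setminus\ka).
\end{equation}
Apply this to the shape $\la\cup\ka$, with $X=S(\ka)$. As $(\la\cup\ka)\setminus\ka=\la\setminus\ka$, we get
\begin{equation}\label{E2}
\sum_{E:\,E_\wedge=S(\ka)}d(\la\cup\ka,E)\chi_{E_{>J}}=\ch(\la\setminus\ka).
\end{equation}

Modules are determined by their strings. So the modules $D_{>J}$ in \eqref{E1} are pairwise non-isomorphic, and a term of \eqref{E2} has $E_{>J}\cong D_{>J}$ exactly when $E=D_\vee$. Substitute \eqref{E2} into \eqref{E1} and compare the coefficients of $\chi_{D_{>J}}$. This gives the theorem.\qed

\section{Proof of Theorem \ref{t3}}\label{s7}

By Lemma \ref{Lstr}, $(D_\mu)_\wedge=D_{\mu\cap\de_J}$ and $(D_\mu)_\vee=D_{\mu\cup\de_J}$. So (i) follows from Theorem \ref{t2}. For the other two parts, note that $X\sim_tY$ implies $\ch X=2^{g/2}\theta^t\ch Y$.

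We prove (ii). By \eqref{E2} and Lemma \ref{Lstr}, $d(\la,\mu)$ is the coefficient in $\ch(\la\setminus\ka_J)$ of the irreducible character with string $(\ell_{J+1}(\mu),\ell_{J+2}(\mu),\ldots)$, taken with respect to $i_{J+1},i_{J+2},\ldots$.

In the same way, $\theta^t\ch(\nu\setminus\ka_K)$ is a sum over the labels $\si\supseteq\de_K$. The term for $\si$ is $d(\nu,\si)$ times the irreducible character with string $(\ell_{K+1}(\si),\ell_{K+2}(\si),\ldots)$, taken with respect to the same sequence. If $K<0$, this holds with $\ell_j(\si)=0$ for $j\leq0$, because every word of $D_\si$ begins with $0$ while $\theta^{-t}(i_{J+1}),\dots,\theta^{-t}(i_{J-K})$ are non-zero.

If $\mu^{r\leq t}=\de_J^{r\leq t}$, the two strings agree exactly for $\si=\mu^{r>t}$, and (ii) follows. Otherwise $\mu$ has a node of ladder $J+1$ in its first $t$ rows. It then contains all nodes of this ladder in rows below row $t$, so $\ell_{J+1}(\mu)$ exceeds the size of ladder $K+1$. Hence no $\si$ matches and $d(\la,\mu)=0$. In this case $|\mu^{r>t}|<|\nu|$, so the right-hand side is zero too.

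We prove (iii). If $K\leq0$ then $\la=\ka_J$ and $\mu=\de_J$, and both sides are $1$. Otherwise \eqref{EF} and Lemmas \ref{Lind} and \ref{Lshift} give
\[\sum_{\mu\subseteq\de_J}d(\la,\mu)F_J(\phi_\mu)=\ch(\ka_J\setminus\la)=2^{g/2}\sum_{\si\subseteq\de_K}d(\nu,\si)F_J(\phi_{\si^+}).\]
By Lemma \ref{Lind} we may compare coefficients. This proves (iii) when $\mu$ has the form $\si^+$. For any other $\mu$ it gives $d(\la,\mu)=0$, and then $|\mu^{c>ts}|>|\nu|$.\qed

\medskip

The basic application of (ii) and (iii) is the deletion of one row. Put $(\bar s,t)=(4,2)$ in case (E) and $(\bar s,t)=(s,1)$ otherwise, so that consecutive parts of $\ka_J$ differ by $\bar s$.

\begin{lemma}\label{Ldel}
Let $\la$ contain or be contained in $\ka_J$, where $J\geq t$. Suppose that $\la_r=(\ka_J)_r>0$, and that $\la_{r-1}>\bar s$ if $r>1$. Then
\[\nu=(\la_1-\bar s,\dots,\la_{r-1}-\bar s,\la_{r+1},\la_{r+2},\ldots)\]
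satisfies the hypotheses on shapes in Theorem \ref{t3}\textup{(ii)} or \textup{(iii)} respectively, with $g=0$.
\end{lemma}

\begin{proof}
Let $X$ be the skew diagram between $\la$ and $\ka_J$. It has no nodes in row $r$. The skew diagram $Y$ between $\nu$ and $\ka_K=\ka_J^{r>1}$ is obtained by moving the part of $X$ above row $r$ left by $\bar s$ columns, and the part below it up by one row. Both moves lower ladder numbers by $t(p-1)$, and no node enters or leaves the first column. This settles the case $r=1$.

For $r>1$ put $x=\min(\la_{r-1},(\ka_J)_{r-1})$ and $y=\max(\la_{r+1},(\ka_J)_{r+1})$. Then $x-\bar s\geq y$, with strict inequality in the spin cases. So $\nu$ is a shape, and no covering relation joins the two parts of $Y$. Hence $X\sim_tY$.
\end{proof}

In particular, we can delete from $\la\cup\ka_J$ all rows in which $\la$ is shorter than $\ka_J$. If $\la$ and $\ka_J$ are incomparable, the result is smaller than $\la$, as claimed in the introduction.

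\begin{cor}\label{Codd}
In case \textup{(O)} let $\la\unrhd\mu$, with $\mu_k>0$ and $|\la^{r\leq k}|=|\mu^{r\leq k}|$. Let $J$ be the ladder of $(k,\mu_k)$ and put $\gamma=\de_J^{r>k}$. Then, with $\sqcup$ denoting concatenation,
\[d(\la,\mu)=d(\la^{r\leq k}\sqcup\gamma,\mu^{r\leq k}\sqcup\gamma)\cdot d(\la^{r>k},\mu^{r>k}).\]
\end{cor}

\begin{proof}
We have $\mu\cap\de_J=\mu^{r\leq k}\sqcup\gamma$. Also $\la^{r\leq k}\sqcup\gamma$ is strict, since $\la_{k+1}\geq\mu_{k+1}\geq\gamma_1$. If $\la^{r\leq k}\not\subseteq\de_J$ or $\la^{r>k}\not\supseteq\gamma$, both sides vanish by Theorem \ref{t3}(i). Otherwise apply Theorem \ref{t3}(i), and then Theorem \ref{t3}(ii) with $t=k$.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s8}

We are in case (E), and now write $d(\la,\mu)=d(\la,D^\mu)$ for $\mu$ strict. Since $D^\mu=D_{\mu'}$ and the ladders for labels are symmetric, Theorem \ref{t3} holds in this notation with the rows and columns of $\mu$ interchanged. We have $d(\la,\mu)=2^{a(\la)/2}[S(\la,\eps):D^\mu]$ and $a(\la)\equiv a(\al)+a(\be)\pmod2$. So we must prove
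\begin{equation}\label{Egoal}
d(\la,\mu)=d(\al,\mu^{r\leq2m})\,d(\be,\mu^{r>2m}).
\end{equation}

This is trivial if $m=0$ or $\be=\varnothing$. Otherwise $\mu_{2m}\geq2$. Put $K=\mu_{2m}-1$ and $J=K+2m$. Then $\mu^{r\leq2m}\supseteq\de_J^{r\leq2m}$ and $\mu^{r>2m}\subseteq\de_K$. Since $|\de_J^{r\leq2m}|=|\ka_J^{r\leq m}|$,
\[q:=|\mu\setminus\de_J|=|\mu^{r\leq2m}\setminus\de_J|=|\al|-|\ka_J^{r\leq m}|.\]

Write $x_+=\max(x,0)$. For every strict partition $\gamma$,
\[|\gamma\setminus\ka_J|=\sum_{r\leq h(\gamma)}\bigl((\gamma_r+4r-3-2J)_+-(4r-3-2J)_+\bigr).\]
By construction, the numbers $\la_r+4r$ with $r\in R$ are the numbers $\al_j+4j$, and those with $r\notin R$ are the numbers $\be_j+4(j+m)$. Therefore
\[|\la\setminus\ka_J|=|\al\setminus\ka_J|+|\be\setminus\ka_K|.\]
Moreover $|\al\setminus\ka_J|\geq q$, with equality if and only if $\al\supseteq\ka_J^{r\leq m}$. If $|\al\setminus\ka_J|>q$ or $\be\not\subseteq\ka_K$, then both sides of \eqref{Egoal} vanish by Theorem \ref{t3}(i).

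So assume that $\al\supseteq\ka_J^{r\leq m}$ and $\be\subseteq\ka_K$. Then $h(\la)\leq m+h(\ka_K)=h(\ka_J)$. Further $\la_r\geq(\ka_J)_r$ for $r\in R$, and $\la_r\leq(\ka_J)_r$ for all other $r$. The product formula of Theorem \ref{t3}(i) applies to both $(\la,\mu)$ and $(\al,\mu^{r\leq2m})$. We compare the factors.

Delete the rows in $R$ from $\la\cap\ka_J$, from top to bottom. This is allowed by Lemma \ref{Ldel}, because the shortened rows end up as the positive parts of $\be$. Each deletion removes two rows from $\mu\cap\de_J$. So
\[d(\la\cap\ka_J,\mu\cap\de_J)=d(\be,\mu^{r>2m}).\]
In the same way, deleting its $m$ rows from $\al\cap\ka_J=\ka_J^{r\leq m}$ gives
\[d(\al\cap\ka_J,\mu^{r\leq2m}\cap\de_J)=d(\varnothing,\varnothing)=1.\]

Finally let $h=h(\ka_J)$. Delete the $h-m$ rows outside $R$ from $\la\cup\ka_J$, and the last $h-m$ rows from $\al\cup\ka_J$. In both cases the result is the partition with parts $\al_j-4(h-m)$. As $\mu\cup\de_J=\mu^{r\leq2m}\cup\de_J$, Lemma \ref{Ldel} and Theorem \ref{t3}(ii) give
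\[d(\la\cup\ka_J,\mu\cup\de_J)=d(\al\cup\ka_J,\mu^{r\leq2m}\cup\de_J).\]
The last three equations prove \eqref{Egoal}.\qed

\begin{rem}\label{Rcol}
Translating a skew diagram by two columns changes its ladder numbers by $1$. This gives two further consequences of Theorem \ref{t3}. In each, both sides vanish by part (i) if the required inclusion of shapes fails.

First let $h(\nu)=b$ and $2b-1\leq h(\pi)\leq2b$. Part (ii) with $J=2b$ and $t=1$ gives
\[d(\nu+(2^b),\pi+(1^{2b}))=d(\nu,\pi).\]
The column removal theorem \cite[Theorem 1.4]{m} is deduced from this identity and Theorem \ref{TM} in \cite[\S8]{m}.

Next let the last part of $\la$ be $1$, and let $\mu_1=2h(\la)-1$. Part (iii) with $J=\mu_1$ and $t=1$ gives
\[d(\la,\mu)=2^{g/2}d(\la^{c>2},\mu^{r>1}),\]
where $g=1$ if $2$ is a part of $\la$ and $g=0$ otherwise. So here two columns of $\la$ are removed together with one row of $\mu$.
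\end{rem}

\end{document}
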